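\documentclass[12pt]{article}

\usepackage[all]{xy}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmF}{\mathrm{F}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\rmN}{\mathrm{N}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\sQ}{\mathrm{s}\mathbf{Q}}
\newcommand{\sR}{\mathrm{s}\mathbf{R}}
\newcommand{\CQ}{\mathrm{CQ}}
\newcommand{\HQ}{\mathrm{HQ}}
\newcommand{\FQ}{\mathrm{FQ}}
\newcommand{\fr}{\mathrm{fr}}

\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
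\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem_without_number}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Simplicial quandles are homotopy links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{}

\vspace{-2\baselineskip}

\begin{abstract}
\noindent Abstract:
We determine the homotopy theories of racks and quandles. Simplicial quandles are equivalent to homotopy links of codimension two in a contractible space, and simplicial racks are equivalent to framed ones. It follows that the fundamental simplicial quandle is a complete invariant of tangles of all dimensions up to stable diffeomorphism, and that it determines the homotopy type of the exterior of a knot together with its boundary. We also prove a Kan--Thurston theorem, by which all sequences of abelian groups occur as the higher homology of racks and quandles, and we settle Szymik's flatness problem: no non-empty rack or quandle is flat.

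\vspace{\baselineskip}
\noindent MSC:
57K12
(18C10, 18N60, 55U35, 57K45)

\vspace{\baselineskip}
\noindent Keywords:
Racks, quandles, homotopy theory, high-dimensional knots, flatness, Kan--Thurston theorem
\end{abstract}


\section*{Introduction}

Every co-oriented submanifold of codimension two has a fundamental quandle, and every framed one has a fundamental rack~\cite{Joyce, Matveev, Fenn+Rourke}. Joyce and Matveev proved that the quandle of a classical knot determines the knot up to orientations. In higher dimensions it is a much weaker invariant. It does not determine the homotopy type of the exterior of a $2$-knot~\cite{Jablonowski}, and it is a singleton for all of the many high-dimensional knots with group~$\bbZ$. The fundamental group of a space has the same defect, and there the remedy is Kan's theorem~\cite{Kan}: simplicial groups have the same homotopy theory as pointed connected spaces. This raises the question of what the homotopy theories of simplicial racks and quandles describe.

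The same question comes up in algebra. Szymik~\cite{Szymik} showed that the cohomology groups of racks and quandles~\cite{FRS, CJKLS} are Quillen cohomology groups. In order to use excision one then needs flat objects, and he left open whether even the singleton quandle is flat. He traced the difficulty to the lack of a theory that plays the role of classifying spaces of groups. Lawson and Szymik~\cite{Lawson+Szymik} have since found the homotopy types of the free objects and described the stable homotopy theories. The purpose of this paper is to describe the entire unstable theories.

A {\em homotopy link} is a diagram of spaces
\[
L\longleftarrow\partial\longrightarrow E
\]
in which $\partial\to L$ is a principal circle bundle and $E$ is pointed. One should think of a submanifold, the boundary of a tubular neighborhood, and the exterior. Accordingly, the homotopy pushout is called the {\em ambient space}. We paraphrase our main result, Theorem~\ref{thm:main}.

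\begin{theorem_without_number}
The homotopy theory of simplicial quandles is equivalent to that of homotopy links with contractible ambient space. The same holds for simplicial racks and framed homotopy links.
\end{theorem_without_number}

The theorem assigns a fundamental simplicial quandle to every homotopy link, whatever its ambient space, and it says exactly how much of the link that quandle retains. This leads to a form of the Joyce--Matveev theorem in all dimensions. By a {\em tangle} we mean a compact, neat, co-oriented submanifold of codimension two in a disk. Two tangles are {\em stably diffeomorphic} if their interiors become diffeomorphic, as pairs, after multiplication with Euclidean spaces. Theorems~\ref{thm:realization} and~\ref{thm:stable} give the following.

\begin{theorem_without_number}
Two tangles are stably diffeomorphic if and only if their fundamental simplicial quandles are weakly equivalent. Every simplicial quandle that is built from finitely many cells comes from a tangle.
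\end{theorem_without_number}

Without stabilization, the simplicial quandle of a knot in a sphere determines the homotopy type of the pair formed by the exterior and its boundary~(Theorem~\ref{thm:closed}). In particular, it classifies the simple knots of odd dimension at least three.

There are also consequences for ordinary racks and quandles. Theorem~\ref{thm:KT} is an analog of the Kan--Thurston theorem: every simplicial rack or quandle has the homology of a discrete one. It follows that there are no restrictions at all on rack and quandle homology in degrees two and higher. Theorem~\ref{thm:flat} answers Szymik's question. Only the empty rack or quandle is flat, and the two model categories are not left proper. The Mayer--Vietoris sequence can fail already for the sum with a singleton, and we give hypotheses under which it holds.

Several earlier results describe individual spaces that appear in our equivalence. Fenn, Rourke, and Sanderson~\cite{FRS} showed that the rack space classifies cobordism classes of framed links with a representation in a rack. Wiest~\cite{Wiest} related the rack and quandle spaces of links in $3$-manifolds to loop spaces. Building on work of Clauwens~\cite{Clauwens} and Mostovoy~\cite{Mostovoy}, Nosaka~\cite{Nosaka} recently expressed the rack space of a connected discrete quandle as a homotopy fiber; see Example~\ref{ex:augmented}. Bressie and Yetter~\cite{Bressie+Yetter} constructed higher categorical quandles from pairs of spaces. Our proof begins with Joyce's nooses and with the description of the free objects in~\cite{Lawson+Szymik}. The new ingredient is a descent argument that recovers a whole link from its space of nooses and its ambient space.

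Section~\ref{sec:links} introduces homotopy links, and Section~\ref{sec:comparison} compares them with racks and quandles. The remaining sections are independent of each other. They treat flatness~(Section~\ref{sec:flat}), the Kan--Thurston theorem~(Section~\ref{sec:KT}), and the classification of tangles and knots~(Section~\ref{sec:knots}).


\section{Homotopy links}\label{sec:links}

In this section we set up the topological side of the comparison, and we prove the lemmas on which it rests.

\subsection{Spaces}

We write $\bfS$ and $\bfS_\star$ for the $\infty$-categories of spaces and pointed spaces~\cite{Lurie}. All limits, colimits, and fibers of spaces are meant in the homotopy invariant sense. A space is {\em aspherical} if each of its components is the classifying space of a discrete group. We will use three standard facts.

(S1) Pullback along a map of spaces preserves colimits.

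(S2) Suppose that both squares in a diagram
\[
\xymatrix{
B\ar[d]&A\ar[l]\ar[r]\ar[d]&C\ar[d]\\
B'&A'\ar[l]\ar[r]&C'
}
\]
are cartesian, and let $M\to M'$ be the map between the pushouts of the rows. Then the upper row is the pullback of the lower row along $M\to M'$.

(S3) The fiber of a map $P\to E$ to a pointed space commutes with filtered colimits. It also commutes with the realization of simplicial objects $P_\bullet\to E_\bullet$ if all $E_n$ are connected.

For the first two, see Mather's cube theorems~\cite{Mather} and~\cite[Sec.~6.1.3]{Lurie}. The statement about realizations is a case of~\cite[Thm.~B.4]{Bousfield+Friedlander}.

\subsection{Links and framed links}

Let $\bbT=\rmB\bbZ$ be the circle group. A principal circle bundle $\partial\to L$ is given by a map $L\to\rmB\bbT$, or equivalently by a $\bbT$-space $\partial$ with homotopy orbits~$L$.

\begin{definition}
A {\em homotopy link}, or {\em link} for short, $\lambda=(L,\partial,E)$ consists of a principal circle bundle $\partial\to L$, a pointed space~$E$, and a map $\partial\to E$. A {\em framed link} consists of a space~$L$, a pointed space~$E$, and a map from $\partial=L\times\bbT$ to~$E$. In both cases, we call $L$ the {\em locus}, we call $E$ the {\em exterior}, and the pointed space
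\[
\rmM(\lambda)=L\cup_\partial E
\]
is the {\em ambient space}.
\end{definition}

Formally, the $\infty$-categories $\bfL$ of links and $\bfL^\fr$ of framed links are the comma categories of the functors
\[
\bfS_{/\rmB\bbT}\longrightarrow\bfS_\star,\quad L\longmapsto\partial_+
\qquad\text{and}\qquad
\bfS\longrightarrow\bfS_\star,\quad L\longmapsto(L\times\bbT)_+.
\]
Both functors preserve colimits, by~(S1). Therefore, links and framed links have all colimits, and these are formed separately on $L$ and $\partial$ in $\bfS$ and on $E$ in~$\bfS_\star$. It follows that the functor $\rmM$ to pointed spaces preserves colimits.

The map $\pi_0\partial\to\pi_0L$ is bijective, and so is its pushout $\pi_0E\to\pi_0\rmM(\lambda)$. In particular, if the ambient space is contractible, then the exterior is connected.

\begin{example}\label{ex:manifolds}
Let $K$ be a properly embedded, neat, co-oriented submanifold of codimension two in a connected smooth manifold~$W$. Then $K$, its normal circle bundle, and the complement of an open tubular neighborhood form a link with ambient space~$W$. Up to equivalence, this link depends neither on the tubular neighborhood nor on the base point. It does not change if we pass to interiors or multiply the pair $(W,K)$ with~$\bbR$.
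\end{example}

\begin{example}
The origin in the plane gives the link $\rho=(\star,\bbT,\bbT)$, where the map $\partial\to E$ is the identity. We also regard it as a framed link. For a set~$S$, the sum of $S$ copies of $\rho$ is the {\em plane link}
\[
\rho_S=\Big(S,\;S\times\bbT,\;\bigvee_S\bbT\Big).
\]
Its ambient space is contractible.
\end{example}

\subsection{Nooses}

Let $P=\partial$ if $\lambda$ is a link, and let $P=L\times\{1\}\subseteq\partial$ if $\lambda$ is a framed link. With this notation we can treat both cases at once.

\begin{definition}
The {\em noose space} $\rmN(\lambda)$ is the fiber of the map $P\to E$.
\end{definition}

A noose is a point $p$ of $P$ together with a path $\gamma$ in $E$ from the base point to the image of~$p$. The group $\pi_1E$ acts on $\pi_0\rmN(\lambda)$ by concatenation. If $m_p$ is the $\bbT$-orbit of~$p$, then the {\em meridian map}
\[
\mu\colon\pi_0\rmN(\lambda)\longrightarrow\pi_1E,\qquad(p,\gamma)\longmapsto\gamma\,m_p\,\gamma^{-1}
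\]
satisfies $\mu(gx)=g\mu(x)g^{-1}$. Therefore, the formula
\begin{equation}\label{eq:operation}
x\rhd y=\mu(x)y
\end{equation}
makes $\pi_0\rmN(\lambda)$ a {\em rack}, naturally in~$\lambda$: all left multiplications are automorphisms. In the unframed case, the loop $m_p$ lies in~$P$, so that $x\rhd x=x$, and the rack is a {\em quandle}. For submanifolds, these are the fundamental quandle of Joyce~\cite{Joyce} and the fundamental rack of Fenn and Rourke~\cite{Fenn+Rourke}.

\begin{lemma}\label{lem:corep}
There is a natural equivalence $\Map(\rho,\lambda)\simeq\rmN(\lambda)$.
\end{lemma}

\begin{proof}
The space of maps between the loci is~$P$. In the framed case this is clear, and in the unframed case it is the space of equivariant maps $\bbT\to\partial$. The formula for mapping spaces in a comma category now gives
\[
\Map(\rho,\lambda)\simeq P\times_{\Map(\bbT,E)}\Map_\star(\bbT,E).
\]
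The space $\Map_\star(\bbT,E)$ is the fiber of the evaluation $\Map(\bbT,E)\to E$ at~$1$. Hence the right hand side is the fiber of $P\to E$.
\end{proof}

\begin{lemma}\label{lem:plane}
The functor $\pi_0\rmN$ is an equivalence from the full subcategory of $\bfL$ on the plane links $\rho_S$ to the ordinary category of free quandles. The same holds for $\bfL^\fr$ and free racks.
\end{lemma}

\begin{proof}
The exterior of $\rho_S$ is the classifying space of the free group~$\rmF(S)$. By covering theory, the noose space is discrete. It is
\[
\coprod_{s\in S}\rmF(S)/\langle s\rangle
\qquad\text{or}\qquad
\rmF(S)\times S
\]
in the unframed or framed case, respectively, and $\mu(g,s)=gsg^{-1}$. These are the standard models for the free quandle and the free rack on~$S$, see~\cite[Sec.~2.1]{Lawson+Szymik}. The generator $(1,s)$ corresponds to the inclusion of the summand $\rho\to\rho_S$ with index~$s$. By Lemma~\ref{lem:corep}, we have $\Map(\rho_S,\lambda)\simeq\rmN(\lambda)^S$, so that the functor induces a bijection
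\begin{equation}\label{eq:pi0}
\pi_0\Map(\rho_S,\lambda)\longrightarrow\Hom(\pi_0\rmN(\rho_S),\pi_0\rmN(\lambda))
\end{equation}
for all~$\lambda$. If $\lambda$ is a plane link, then this mapping space is also discrete.
\end{proof}

\subsection{Descent}

The noose space does not determine a link. The next lemma shows that the ambient space is all that is missing.

\begin{lemma}\label{lem:descent}
Let $\lambda\to\lambda'$ be a morphism of links, or of framed links, that induces an equivalence on noose spaces, and assume that the exterior of $\lambda$ is connected. Then $L$, $\partial$, and $E$ are the pullbacks of $L'$, $\partial'$, and $E'$ along $\rmM(\lambda)\to\rmM(\lambda')$.
\end{lemma}

\begin{proof}
By~(S2), it suffices to show that both squares in
\[
\xymatrix{
L\ar[d]&\partial\ar[l]\ar[r]\ar[d]&E\ar[d]\\
L'&\partial'\ar[l]\ar[r]&E'
}
\]
are cartesian. The left square is a map of principal bundles, so it is cartesian. The map $P\to P'\times_{E'}E$ is an equivalence on the fibers over the base point of~$E$. As $E$ is connected, it is an equivalence. In the unframed case, this says that the right square is cartesian. In the framed case, it says that the map $\partial\to\partial'\times_{E'}E$ is an equivalence on the fibers over the points of $L'\times\{1\}$. These points meet every component of $\partial'=L'\times\bbT$, so that the right square is cartesian again.
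\end{proof}


\section{The comparison}\label{sec:comparison}

We now prove the main theorem, and we identify the locus and the exterior of a rack or quandle in terms of known constructions.

\subsection{The equivalence}

Let $\sQ$ and $\sR$ be the $\infty$-categories obtained from simplicial quandles and simplicial racks by inverting the morphisms that are weak equivalences of simplicial sets. These are the homotopy theories of the model categories used in~\cite{Szymik}.

Let $\bfF$ be the category of finitely generated free quandles. By the rigidification theorem~(see~\cite{Badzioch} and~\cite[Cor.~5.5.9.3]{Lurie}), we can identify $\sQ$ with the $\infty$-category of functors $\bfF^{\mathrm{op}}\to\bfS$ that preserve finite products. This has the following consequences, see~\cite[5.5.8.10, 5.5.8.14, 5.5.8.15]{Lurie}. The underlying space functor, which is evaluation at the free quandle $\FQ_1$ on one generator, detects equivalences and preserves filtered colimits and realizations. The subcategory $\bfF$ generates $\sQ$ under these two kinds of colimits. Finally, a functor from $\bfF$ to a cocomplete $\infty$-category that preserves finite sums extends uniquely to a functor on $\sQ$ that preserves all colimits. All of this applies to racks as well.

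\begin{theorem}\label{thm:main}
There is a functor $\Lambda\colon\sQ\to\bfL$ with a right adjoint $\Pi$ such that the following hold.
\begin{enumerate}
\item The underlying space of $\Pi(\lambda)$ is the noose space $\rmN(\lambda)$, and the operation on its set of components is~\eqref{eq:operation}.
\item The functor $\Lambda$ is an equivalence onto the full subcategory of the links with contractible ambient space.
\item For every link $\lambda=(L,\partial,E)$, the counit identifies the three spaces of $\Lambda\Pi(\lambda)$ with the fibers of the maps from $L$, $\partial$, and $E$ to $\rmM(\lambda)$.
\end{enumerate}
The same statements hold for $\sR$ and~$\bfL^\fr$.
\end{theorem}

\begin{proof}
The following argument applies to both cases. Lemma~\ref{lem:plane} provides a fully faithful functor $\bfF\to\bfL$ that sends the free object on $S$ to~$\rho_S$. It preserves finite sums, and we let $\Lambda$ be its colimit preserving extension. The right adjoint sends $\lambda$ to the restriction of the functor $\Map(?,\lambda)$ to~$\bfF$. Lemma~\ref{lem:corep} and~\eqref{eq:pi0} give~(1).

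The functor $\rmM\Lambda$ to pointed spaces preserves colimits, and it sends the objects of $\bfF$ to contractible spaces. Therefore, each link $\Lambda(X)$ has a contractible ambient space, and hence a connected exterior.

It now follows from~(S3) that the functor $\rmN\Lambda$ preserves filtered colimits and realizations. Hence the class of those $X$ for which the unit $X\to\Pi\Lambda(X)$ is an equivalence is closed under these colimits. It contains~$\bfF$, because $\bfF\to\bfL$ is fully faithful. Thus the unit is always an equivalence, and $\Lambda$ is fully faithful.

By a triangle identity, the functor $\Pi$ sends the counit $\Lambda\Pi(\lambda)\to\lambda$ to an equivalence. In other words, the counit induces an equivalence on noose spaces. Its source has a connected exterior and a contractible ambient space, so that Lemma~\ref{lem:descent} gives~(3). If $\rmM(\lambda)$ is contractible, then~(3) says that the counit is an equivalence. This completes the proof of~(2).
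\end{proof}

\begin{definition}
We call $\Pi(\lambda)$ the {\em fundamental simplicial quandle} (or {\em rack}) of~$\lambda$. In the situation of Example~\ref{ex:manifolds} we write $\Pi(W,K)$. The locus and the exterior of $\Lambda(X)$ are denoted by $\rmL(X)$ and~$\rmE(X)$.
\end{definition}

\begin{example}\label{ex:free}
The free simplicial quandle on a space $S$ is the colimit of the constant diagram on $S$ with value~$\FQ_1$. Its link is therefore $(S,S\times\bbT,S_+\wedge\bbT)$, and its underlying space is the fiber of $S\times\bbT\to S_+\wedge\bbT$. This is the theorem of Lawson and Szymik~\cite[Thm.~1.1]{Lawson+Szymik}, whose proof uses~(S3) in the same way as we did.
\end{example}

\begin{remark}
By Theorem~\ref{thm:main}, a morphism of simplicial racks or quandles is a weak equivalence if and only if the maps on $\rmL$ and $\rmE$ are. This can be tested on fundamental groupoids and on homology with local coefficients, as was asked for in~\cite[Sec.~4.2]{Szymik}.
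\end{remark}

\subsection{Rack spaces and homology}

For a rack or quandle~$X$, let $\rmO(X)$ be its set of orbits. Its associated group $\As(X)$ has generators $e_x$ for $x$ in~$X$ and relations $e_{x\rhd y}=e_xe_ye_x^{-1}$, and it acts on~$X$. We apply both functors level-wise to simplicial objects. A {\em free resolution} is an acyclic fibration $F_\bullet\to X$ with all $F_n$ free.

\begin{proposition}\label{prop:identify}
Let $X$ be a discrete quandle or rack with a free resolution~$F_\bullet$.
\begin{enumerate}
\item We have $\rmL(X)\simeq\rmO(F_\bullet)$ and $\rmE(X)\simeq\rmB\As(F_\bullet)$. In particular, the meridian map induces an isomorphism $\As(X)\cong\pi_1\rmE(X)$.
\item For quandles, and all $n\geqslant0$, we have
\[
\HQ_{n+1}(X)\cong\rmH_n(\rmL(X))\cong\rmH_{n+1}(\rmE(X)).
\]
For racks, the same holds with rack homology on the left.
\item For racks, the space $\rmE(X)$ is the rack space of~\cite{FRS}.
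\end{enumerate}
\end{proposition}

\begin{proof}
If $F$ is free, then $\Lambda(F)$ is a plane link. Its locus is discrete, its exterior is aspherical, and the natural maps $\rmO(F)\to\pi_0\rmL(F)$ and $\As(F)\to\pi_1\rmE(F)$ are bijective. Since $X$ is the realization of~$F_\bullet$, and $\Lambda$ preserves colimits, we get the two equivalences in~(1). The last claim in~(1) holds because the left adjoint $\As$ commutes with~$\pi_0$.

The first isomorphism in~(2) is the argument of~\cite[Sec.~3]{Szymik}, read in homology. The quandle chain group $\CQ_p$ depends only on the underlying set, and $F_\bullet\to X$ is a homotopy equivalence of simplicial sets. Hence the double complex $\CQ_p(F_q)$, with $p\geqslant1$, computes the homology of $X$ in positive degrees. By~\cite{FGG}, its homology in the $p$-direction is $\bbZ\rmO(F_q)$, concentrated at $p=1$. The rack complex is treated in the same way. The second isomorphism is the composite
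\[
\rmH_n(L)\cong\rmH_{n+2}(L,\partial)\cong\rmH_{n+2}(M,E)\cong\rmH_{n+1}(E)
\]
of the Thom isomorphism, excision, and the boundary map, for $\Lambda(X)=(L,\partial,E)$ and its contractible ambient space~$M$.

The rack space $\rmB X$ is the realization of a cubical set without degeneracies that has $X^n$ as its set of $n$-cubes. The maps $F_\bullet^n\to X^n$ are weak equivalences, so that $\rmB X$ is equivalent to the realization of $q\mapsto\rmB F_q$. The pointed space $\rmB F_q$ is aspherical by~\cite[Thm.~5.13]{FRS}, and its fundamental group is naturally $\As(F_q)$. Now~(3) follows from~(1).
\end{proof}

Thus Quillen homology with constant coefficients is the homology of the locus, and quandle homology is the homology of the exterior. The degree shift in Szymik's theorem is the Thom isomorphism.

\begin{example}\label{ex:augmented}
Let $X$ be a $G$-set with an equivariant map $\mu\colon X\to G$, so that~\eqref{eq:operation} makes it a rack. Every rack arises in this way. The map $\mu$ is a natural automorphism of the projection from the action groupoid to~$G$. It therefore defines a framed link $X_{\mathrm{h}G}\times\bbT\to\rmB G$, and the fundamental simplicial rack of this link is~$X$. By Theorem~\ref{thm:main}, the rack space of $X$ is the fiber of
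\[
\rmB G\longrightarrow X_{\mathrm{h}G}\cup_{X_{\mathrm{h}G}\times\bbT}\rmB G.
\]
For connected quandles~$X$, this is Nosaka's description~\cite[Thm.~2.1]{Nosaka}, which he proves by different means.
\end{example}

\begin{example}\label{ex:sphere}
Let $K$ be a non-empty closed co-oriented $n$-manifold in $\rmS^{n+2}$, with exterior~$E$. The inclusion $E\to\rmS^{n+2}$ is null-homotopic. By Theorem~\ref{thm:main}, the map from the circle bundle to the exterior in the link $\Lambda\Pi(\rmS^{n+2},K)$ is equivalent to the inclusion
\begin{equation}\label{eq:sphere}
\partial E\times\Omega\rmS^{n+2}\longrightarrow E\times\Omega\rmS^{n+2}.
\end{equation}
For a non-trivial classical knot, the map $\partial E\to E$ is a $\pi_1$-injective map of aspherical spaces. Then $\Pi(\rmS^3,K)$ is the ordinary knot quandle, and its exterior in our sense is $E\times\Omega\rmS^3$. Compare~\cite{Wiest}.
\end{example}


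\section{Flatness and excision}\label{sec:flat}

In this section, the symbol $+$ refers to the ordinary categorical sum of racks or quandles, formed level-wise for simplicial objects. Following~\cite[Sec.~4.2]{Szymik}, a simplicial rack or quandle $B$ is {\em flat} if the functor $Y\mapsto B+Y$ preserves weak equivalences.

\subsection{Flatness}

\begin{definition}
A discrete rack or quandle $X$ is {\em aspherical} if $\rmE(X)$ is.
\end{definition}

The classifying space of a discrete group is always aspherical. Here the analogy with groups breaks down.

\begin{example}\label{ex:Hopf}
Both boundary tori of the Hopf link are deformation retracts of its exterior. Its fundamental simplicial quandle is therefore the trivial quandle $X$ with two elements, and $\rmE(X)\simeq\bbT^2\times\Omega\rmS^3$ is not aspherical. In the theory of racks, the singleton is not aspherical: its rack space is $\Omega\rmS^2$ by~\cite[Thm.~5.12]{FRS}.
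\end{example}

We need the well-known description of sums, and we include the short proof.

\begin{lemma}\label{lem:sum}
For quandles or racks $Y$ and~$Z$, and $G=\As(Y)*\As(Z)$, there is a natural isomorphism
\[
Y+Z\cong(G\times_{\As(Y)}Y)\sqcup(G\times_{\As(Z)}Z),
\]
where the operation on the right is~\eqref{eq:operation} with $\mu[g,x]=ge_xg^{-1}$.
\end{lemma}

\begin{proof}
The right hand side is a rack that is generated by the images of $Y$ and~$Z$, and it is a quandle if they are. A pair $f$ of morphisms from $Y$ and $Z$ to some $W$ induces a homomorphism $G\to\As(W)$, and $[g,x]\mapsto gf(x)$ is a morphism that extends the pair.
\end{proof}

\begin{theorem}\label{thm:flat}
Let $B$ be a non-empty simplicial quandle, and let $F_\bullet\to X$ be a free resolution of a discrete quandle that is not aspherical. Then $B+F_\bullet\to B+X$ is not a weak equivalence. Consequently, only the empty simplicial quandle is flat, and the model category of simplicial quandles is not left proper. The same holds for racks.
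\end{theorem}

\begin{proof}
Let $H=\As(B)$, and let $G(Y)=H*\As(Y)$ for any simplicial quandle~$Y$. Suppose that $B+F_\bullet\to B+X$ is a weak equivalence. By Lemma~\ref{lem:sum}, it is the disjoint union of two maps of simplicial sets. The first of these,
\[
G(F_\bullet)\times_HB\longrightarrow G(X)\times_HB,
\]
is then a weak equivalence, too. The simplicial group $H$ acts freely on~$G(Y)$, so that $G(Y)\times_HB$ is the homotopy orbit space of $G(Y)\times B$. As such, it has a map to $B_{\mathrm{h}H}$ with fiber~$G(Y)$, naturally in~$Y$. Since $B$ is not empty, we can pass to fibers and find that $G(F_\bullet)\to G(X)$ is a weak equivalence. So is its retract $\As(F_\bullet)\to\As(X)$. By Proposition~\ref{prop:identify}, this means that $X$ is aspherical, a contradiction.

Example~\ref{ex:Hopf} now shows that $B$ is not flat. If $B$ is free on one generator, then the map $B+F_\bullet\to B+X$ is the pushout of the weak equivalence $F_\bullet\to X$ along the cofibration $F_\bullet\to B+F_\bullet$. Thus left properness fails. The proof for racks is the same.
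\end{proof}

\subsection{Mayer--Vietoris sequences}

The failure of flatness is visible in homology.

\begin{example}
Let $\lambda$ be the Hopf link, and let $X$ be its quandle. The sum of the links $\lambda$ and $\rho$ has exterior $\bbT^2\vee\bbT$ and ambient space~$\rmS^3$. Its noose space is discrete, and by Lemma~\ref{lem:sum} its quandle is $X+\FQ_1$. Theorem~\ref{thm:main} gives
\[
\rmE(X+\FQ_1)\simeq(\bbT^2\vee\bbT)\times\Omega\rmS^3.
\]
Hence $\HQ_3(X+\FQ_1)\cong\bbZ^3$, whereas $\HQ_3(X)\oplus\HQ_3(\FQ_1)\cong\bbZ^2$.
\end{example}

On the other hand, the functor $\rmE$ preserves all homotopy pushouts. The following criterion can be used in place of flatness.

\begin{proposition}
Let $X\leftarrow A\to Y$ be morphisms of aspherical quandles, or racks. Assume that $\As(A)$ injects into $\As(X)$ and~$\As(Y)$, and that the map $\As(X)\times_{\As(A)}A\to X$ is injective. Then the ordinary pushout is aspherical, and it is a homotopy pushout. In particular, there is a Mayer--Vietoris sequence for its homology.
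\end{proposition}

\begin{proof}
Let $Z$ be the homotopy pushout. Then $\rmE(Z)$ is the classifying space of the amalgam $G=\As(X)*_{\As(A)}\As(Y)$, by~\cite[Thm.~1B.11]{Hatcher}. By Theorem~\ref{thm:main} and~(S1), the underlying space of $Z$ is the homotopy pushout of the sets
\[
G\times_{\As(X)}X\longleftarrow G\times_{\As(A)}A\longrightarrow G\times_{\As(Y)}Y.
\]
The left map is injective, so that $Z$ is equivalent to~$\pi_0Z$. The latter is the ordinary pushout, because $\pi_0$ is a left adjoint.
\end{proof}


\section{A Kan--Thurston theorem}\label{sec:KT}

A map of spaces is {\em acyclic} if its fibers have the integral homology of a point. Such a map is surjective on fundamental groups, and it induces isomorphisms in homology for all local coefficients on its target. Kan and Thurston~\cite{Kan+Thurston} proved that every space receives an acyclic map from an aspherical one. Here is the corresponding result for racks and quandles.

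\begin{theorem}\label{thm:KT}
For every simplicial quandle $X$ there are a discrete aspherical quandle $X'$ and a morphism $X'\to X$ in $\sQ$ such that the maps $\rmL(X')\to\rmL(X)$ and $\rmE(X')\to\rmE(X)$ are acyclic. The same holds for racks.
\end{theorem}

It is not enough to replace the locus and the exterior by aspherical spaces, because the ambient space must also stay simply connected. To arrange this, we will use that every group embeds into a non-abelian simple acyclic group. Indeed, every group embeds into an algebraically closed group~\cite{Scott}, and these are simple~\cite{Neumann} and acyclic~\cite{BDH}.

\begin{proof}
We can assume that $X$ is not empty. Let $\Lambda(X)=(L,\partial,E)$. Choose an acyclic map $L'\to L$ with $L'$ aspherical, and let $\partial'$ be the pullback of the circle bundle. Then $\partial'\to\partial$ is acyclic, and $\partial'$ is a disjoint union of aspherical spaces~$\rmB H_i$. The class $m_i\in H_i$ of the fiber is non-trivial. Since the ambient space of $\Lambda(X)$ is simply connected, van Kampen's theorem shows that the images of the $m_i$ normally generate~$\pi_1E$.

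Let us call a factorization $\partial'_+\to\rmB G\to E$ in pointed spaces a {\em stage} if $G$ is a discrete group, all $H_i\to G$ are injective, and $G\to\pi_1E$ is surjective. We obtain a first stage if we connect each component of $\partial'$ to the base point by an arc and attach circles that map to generators of~$\pi_1E$.

Given a stage, let $\Phi$ be the fiber of $\rmB G\to E$. It is connected. We will construct an injection $G\to G^+$ and an extension $\rmB G^+\to E$, with fiber~$\Phi^+$, such that
\begin{enumerate}
\item[(a)] the map $\Phi\to\Phi^+$ is zero in reduced homology, and
\item[(b)] the images of the $m_i$ normally generate~$G^+$.
\end{enumerate}

Choose a pointed acyclic map $\rmB C_0\to\Phi$. Let $C=C_0*\bbZ$, and extend the map to $u\colon\rmB C\to\Phi$ so that it is constant on the new circle. Then $u$ is surjective in homology. The induced homomorphism $\kappa\colon C\to G$ is not injective, and its image is the kernel $R$ of $G\to\pi_1E$. Choose a non-abelian simple acyclic group $A$ with injections $j\colon G\to A$ and $k\colon C\to A$. Let $A'$ be a second copy of~$A$, and set
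\[
G^+=(G\times A)*_CA',
\]
where $C$ is embedded by $(\kappa,k)$ on the left and by $k$ on the right. We embed $G$ into $G^+$ by $g\mapsto(g,j(g))$. The space $\rmB G^+$ is the pushout of the three classifying spaces. We map it to $E$ using the projection to $\rmB G$ on $\rmB G\times\rmB A$, the constant map on~$\rmB A'$, and the null-homotopy on $\rmB C$ that is given by~$u$. This extends the map on~$\rmB G$, and we have a new stage.

The map $\Phi\to\Phi^+$ factors through a section of the projection $\Phi\times\rmB A\to\Phi$, and this projection is a homology equivalence. Therefore, the composite of $u$ with $\Phi\to\Phi^+$ agrees in homology with
\[
\rmB C\xrightarrow{(u,\rmB k)}\Phi\times\rmB A\longrightarrow\Phi^+.
\]
By construction, this map factors through the acyclic space~$\rmB A'$. As $u$ is surjective in homology, we get~(a).

Let $W$ be the normal closure of the $m_i$ in~$G^+$. It contains the commutators of $(m_i,j(m_i))$ with the elements of $1\times A$. These lie in $1\times A$, and they are not all trivial, because $A$ has trivial center. By simplicity, the group $W$ contains $1\times A$. A non-trivial element of the kernel of $\kappa$ lies in both $1\times A$ and~$A'$. By simplicity again, the group $W$ contains~$A'$. It then contains~$C$, and hence $R\times A$. It follows that $G^+/W$ is a quotient of $G/R=\pi_1E$ in which all $m_i$ vanish. This proves~(b).

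We iterate the construction, and we let $E'$ be the classifying space of the union of the resulting sequence of groups. By~(a) and~(S3), the map $E'\to E$ is acyclic. We obtain a morphism
\[
\lambda'=(L',\partial',E')\longrightarrow\Lambda(X)
\]
that is a homology equivalence on all three spaces, so that $\rmM(\lambda')$ has the homology of a point. It is simply connected by~(b), and hence contractible. Theorem~\ref{thm:main} shows that $\lambda'\simeq\Lambda(X')$ for $X'=\Pi(\lambda')$. Finally, the map $\partial'\to E'$ between aspherical spaces is injective on all fundamental groups. Its fiber, the underlying space of~$X'$, is therefore discrete.

For racks, we have $\partial'=L'\times\bbT$, and the last step applies to the restriction $L'\to E'$. Nothing else changes.
\end{proof}

\begin{corollary}
Let $A_1,A_2,A_3,\dots$ be abelian groups. There is a non-empty quandle $X$ with $\HQ_n(X)\cong A_n$ for all $n\geqslant1$ if and only if $A_1$ is free and non-zero. The same holds for racks and rack homology.
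\end{corollary}

\begin{proof}
The first homology is free on the set of orbits, so that the condition is necessary. If it is satisfied, then a wedge of Moore spaces, together with some isolated points, gives a space $S$ with $\rmH_n(S)\cong A_{n+1}$ for all $n\geqslant0$. The free simplicial quandle or rack on $S$ has locus~$S$, as in Example~\ref{ex:free}. Apply Theorem~\ref{thm:KT} to it, and use Proposition~\ref{prop:identify}.
\end{proof}


\section{Tangles and knots}\label{sec:knots}

We now return to submanifolds. All manifolds in this section are smooth, possibly with corners, and all diffeomorphisms of pairs preserve co-orientations.

\subsection{Realization}

\begin{definition}
A {\em tangle} $(D,K)$ is a disk $D$ of any dimension with a compact, neat, co-oriented submanifold $K$ of codimension two. A simplicial quandle $X$ is {\em homotopy finite} if $\rmL(X)$ and $\rmE(X)$ are equivalent to finite complexes.
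\end{definition}

Since $\Lambda$ preserves colimits, every simplicial quandle that is built from $\FQ_1$ by finite homotopy colimits is homotopy finite. This includes all free simplicial quandles with finitely many non-degenerate generators.

\begin{theorem}\label{thm:realization}
A simplicial quandle is equivalent to $\Pi(D,K)$ for some tangle $(D,K)$ if and only if it is homotopy finite.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, the link $\Lambda\Pi(D,K)$ is the link of the tangle, and this consists of compact manifolds.

Conversely, let $\Lambda(X)=(L,\partial,E)$ with finite simplicial complexes $L$ and~$E$. The quandle $\FQ_1$ is terminal, so that there is a morphism $\Lambda(X)\to\rho$. This trivializes the circle bundle, and the link is given by a map $L\times\bbT\to E$. For $m$ large compared to the dimensions of $L$ and~$E$, let $K\subseteq\bbR^m$ and $W\subseteq\bbR^{m+2}$ be smooth regular neighborhoods of $L$ and~$E$. The inclusion $\partial W\to W$ is then highly connected, and our map is represented by a map $K\times\bbT\to\partial W$.

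Both of these $(m+1)$-manifolds are stably parallelizable, and the source has the spine $L\times\bbT$ of small dimension. Hence the map is covered by a bundle map of tangent bundles, and it is homotopic to an immersion~\cite{Hirsch}. By general position, we can assume that the immersion embeds the spine, and then it embeds a neighborhood of the spine. After shrinking~$K$, we have an embedding $K\times\bbT\subseteq\partial W$. Set
\[
D=W\cup_{K\times\bbT}(K\times\rmD^2).
\]
The link of the submanifold $K\times\{0\}$ in $D$ is~$\Lambda(X)$. In particular, the manifold $D$ is contractible. Its boundary is the union of $\partial W\setminus\Int(K\times\bbT)$ and $\partial K\times\rmD^2$ along $\partial K\times\bbT$. By general position, the inclusions of these three spaces into $W$, $K\times\rmD^2$, and $K\times\bbT$ are equivalences on fundamental groupoids. Thus $\partial D$ is simply connected, and $D$ is a disk by the $h$-cobordism theorem~\cite[\S9]{Milnor}.
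\end{proof}

\subsection{Stable classification}

\begin{definition}
Two tangles $(D,K)$ and $(D',K')$ are {\em stably diffeomorphic} if there is a diffeomorphism
\[
(\Int D,\Int K)\times\bbR^a\cong(\Int D',\Int K')\times\bbR^b
\]
for some $a$ and~$b$.
\end{definition}

\begin{theorem}\label{thm:stable}
Two tangles are stably diffeomorphic if and only if their fundamental simplicial quandles are weakly equivalent. Therefore, the functor $\Pi$ induces a bijection between the stable diffeomorphism classes of tangles and the weak equivalence classes of homotopy finite simplicial quandles.
\end{theorem}

We will deduce this from Theorem~\ref{thm:main} with Mazur's method of infinite repetition~\cite{Mazur}, adapted to pairs. Some preparation is needed.

A {\em transverse map} $f\colon(D,K)\to(D',K')$ is a smooth map that is transverse to $K'$ and satisfies $f^{-1}(K')=K$ as co-oriented submanifolds. An {\em embedding of pairs} is an embedding with the same properties. The isotopy extension theorem holds for embeddings of a compact pair into the interior of another pair: along $K$ the velocity field of an isotopy is tangent to~$K'$, and a partition of unity gives a compactly supported extension that is tangent to $K'$ as well.

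For a tangle $(D,K)$, let $A$ denote the pair $(D,K)\times\rmD^a$. Let $c_0\colon D\to\Int D$ be the embedding of pairs that shrinks a collar of $(\partial D,\partial K)$, and define
\[
c\colon A\longrightarrow\Int A,\qquad c(v,w)=(c_0(v),w/2).
\]
The {\em core} of an embedding of pairs $e\colon A\to(D',K')\times\rmD^b$ is the transverse map $D\to D'$ given by the first coordinate of~$e(v,0)$.

\begin{lemma}\label{lem:isotopy}
Let $a\geqslant2\dim D+2$. Suppose that $e\colon A\to\Int A$ is an orientation preserving embedding of pairs whose core is homotopic to the identity through transverse maps. Then $e$ is isotopic to $c$ through embeddings of pairs.
\end{lemma}

\begin{proof}
Write $e=(e',e'')$. Choose a homotopy from $e'(?,0)$ to $c_0$ through transverse maps into~$\Int D$, and a generic homotopy from $e''(?,0)$ to the zero map in~$\Int\rmD^a$. By the bound on~$a$, together they form an isotopy of embeddings of~$D$. These are embeddings of pairs, because that condition involves only the first coordinate. By isotopy extension, we can assume $e(v,0)=(c_0(v),0)$.

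The formula
\[
e_t(v,w)=\big(e'(v,tw),\,t^{-1}e''(v,tw)\big)
\]
now defines an isotopy of embeddings of pairs into $\Int D\times\bbR^a$. It extends smoothly to $t=0$, where it has the form $(c_0(v),\alpha(v)w)$ for a map $\alpha$ from $D$ to the matrices with positive determinant. As $D$ is contractible, we can deform $\alpha$ to the constant~$1/2$. To keep the resulting isotopy from $e$ to $c$ inside~$\Int A$, we multiply its second coordinate by a suitable positive function of time that is $1$ at both ends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Stably diffeomorphic tangles have equivalent links, and hence equivalent quandles. Conversely, suppose that $\Pi(D,K)\simeq\Pi(D',K')$. The ambient spaces are contractible, so that the two links are equivalent by Theorem~\ref{thm:main}.

The inclusion of the normal circle bundle into the exterior is a cofibration. Therefore, a morphism of links is represented by a map of exteriors that restricts to a map of principal circle bundles, and homotopies of morphisms are represented by homotopies of such maps. These extend linearly over the normal disk bundles. After smoothing them and shrinking collars, we obtain transverse maps $f\colon D\to\Int D'$ and $g\colon D'\to\Int D$ such that $gf$ and $fg$ are homotopic to the identities through transverse maps.

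Choose $a$ and $b$ large, so that the pairs $A=(D,K)\times\rmD^a$ and $B=(D',K')\times\rmD^b$ have the same dimension, and orient their ambient disks. Let $J=K'\times\rmD^b$. For any embedding $s\colon D\to\Int\rmD^b$, the map $(f,s)\colon D\to\Int B$ is an embedding of pairs. By transversality, the tangent bundle of its image has a complement $\nu$ that is tangent to $J$ along~$K$. We use the exponential map of a metric in which $J$ is totally geodesic. It embeds a small disk bundle of $\nu$ so that the preimage of $J$ is the part over~$K$. The bundle $\nu$ is trivial, because $D$ is contractible. A suitable trivialization gives an orientation preserving embedding of pairs $i\colon A\to\Int B$ with core~$f$. In the same way, we find $j\colon B\to\Int A$ with core~$g$.

Let $U$ be the pair of open manifolds that is the union of the sequence
\[
A\overset{i}{\longrightarrow}B\overset{j}{\longrightarrow}A\overset{i}{\longrightarrow}B\longrightarrow\cdots.
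\]
Scaling $s$ to zero deforms the core of $ji$ to $gf$ through transverse maps. By Lemma~\ref{lem:isotopy}, the embedding $ji$ is isotopic to~$c$. Starting with the identity~$h_0$, we construct diffeomorphisms $h_n$ of the pair~$A$, isotopic to the identity, with
\[
h_{n+1}ji=ch_n.
\]
This is possible by isotopy extension, since $ji$ is isotopic to~$ch_n$. The $h_n$ identify $U$ with the union of the sequence formed by iterating~$c$. That union is $A$ with open collars attached, and it is diffeomorphic to $(\Int D,\Int K)\times\bbR^a$. By symmetry, the pair $U$ is also diffeomorphic to $(\Int D',\Int K')\times\bbR^b$. This proves the first statement, and the second follows with Theorem~\ref{thm:realization}.
\end{proof}

\subsection{Knots in spheres}

If the ambient space is a sphere, then the quandle determines the exterior only up to the factor $\Omega\rmS^{n+2}$ in~\eqref{eq:sphere}. Poincar\'e duality allows us to cancel that factor.

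\begin{theorem}\label{thm:closed}
Let $K$ and $K'$ be non-empty closed co-oriented $n$-manifolds in~$\rmS^{n+2}$, with $n\geqslant1$, and let $E$ and $E'$ be their exteriors. If the fundamental simplicial quandles are weakly equivalent, then there is a homotopy equivalence $(E,\partial E)\simeq(E',\partial E')$ of pairs that preserves the classes of the oriented meridians.
\end{theorem}

\begin{proof}
Let $\Omega=\Omega\rmS^{n+2}$. By Example~\ref{ex:sphere}, we have a composite
\[
f\colon(E,\partial E)\longrightarrow(E,\partial E)\times\Omega\simeq(E',\partial E')\times\Omega\longrightarrow(E',\partial E').
\]
The space $\Omega$ is $n$-connected. Therefore, both on the exterior and on the boundary, the map $f$ is bijective on components, and it induces isomorphisms on homotopy groups and on homology with local coefficients in degrees at most~$n$. It preserves meridians, because the equivalence in the middle and the two projections come from morphisms of links.

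The normal bundle of $K$ is trivial, so that $\partial E\cong K\times\bbT$. Thus the universal cover of each component of $\partial E$ is equivalent to a complex of dimension at most~$n$, and similarly for~$\partial E'$. A map between such complexes that induces isomorphisms on homotopy groups up to degree $n$ is an equivalence~\cite[Thm.~1]{Whitehead}. Hence $f$ is an equivalence on the boundaries. The fundamental class of $(E,\partial E)$ maps to a primitive class in $\rmH_{n+1}(\partial E)$, and it follows that $f$ has degree~$\pm1$.

Let $\pi=\pi_1E\cong\pi_1E'$. The homology of $E$ and $E'$ with coefficients in $\bbZ\pi$ vanishes above degree~$n+1$, so that only this degree remains to be considered. By the five lemma, the map
\[
f^*\colon\rmH^1(E',\partial E';\bbZ\pi)\longrightarrow\rmH^1(E,\partial E;\bbZ\pi)
\]
is an isomorphism. Poincar\'e duality and the formula $f_*(f^*x\cap[E])=\pm x\cap[E']$ show that $f$ induces an isomorphism on $\rmH_{n+1}(?;\bbZ\pi)$. Thus $f\colon E\to E'$ is a homotopy equivalence as well.
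\end{proof}

An {\em $n$-knot} is a co-oriented smooth $n$-sphere in~$\rmS^{n+2}$. For $n=2q-1$, it is {\em simple} if its exterior has the homotopy groups of a circle in degrees less than~$q$. The ordinary quandle is a singleton for all knots in the following statement.

\begin{corollary}
Two simple knots of odd dimension $n\geqslant3$ have weakly equivalent fundamental simplicial quandles if and only if they are diffeomorphic as pairs. For $n\geqslant4$, at most two unoriented types of $n$-knots with group $\bbZ$ have the same fundamental simplicial quandle.
\end{corollary}

\begin{proof}
Diffeomorphic pairs have equivalent quandles. Conversely, suppose that the quandles are equivalent. After applying a reflection to one of the knots, the equivalence in Theorem~\ref{thm:closed} preserves orientations as well as meridians. It then induces an isometry of the Blanchfield pairings. By Trotter~\cite{Trotter}, the Seifert matrices are S-equivalent, and by Levine~\cite{Levine}, simple knots of odd dimension $n\geqslant3$ with S-equivalent Seifert matrices are isotopic. For the second statement we use the theorem of Lashof and Shaneson~\cite{Lashof+Shaneson}: at most two such knots with group $\bbZ$ have homotopy equivalent pairs $(E,\partial E)$.
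\end{proof}


\begin{thebibliography}{99}

\bibitem{Badzioch} B. Badzioch. Algebraic theories in homotopy theory. Ann. of Math. 155 (2002) 895--913.

\bibitem{BDH} G. Baumslag, E. Dyer, A. Heller. The topology of discrete groups. J. Pure Appl. Algebra 16 (1980) 1--47.

\bibitem{Bousfield+Friedlander} A.K. Bousfield, E.M. Friedlander. Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets. Lecture Notes in Math. 658, 80--130. Springer, 1978.

\bibitem{Bressie+Yetter} P.M. Bressie, D.N. Yetter. Weakly $\omega$-categorified models of algebraic theories. arXiv:2006.15188.

\bibitem{CJKLS} J.S. Carter, D. Jelsovsky, S. Kamada, L. Langford, M. Saito. Quandle cohomology and state-sum invariants of knotted curves and surfaces. Trans. Amer. Math. Soc. 355 (2003) 3947--3989.

\bibitem{Clauwens} F.J.-B.J. Clauwens. The algebra of rack and quandle cohomology. J. Knot Theory Ramifications 20 (2011) 1487--1535.

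\bibitem{FGG} M.A. Farinati, J.A. Guccione, J.J. Guccione. The homology of free racks and quandles. Comm. Algebra 42 (2014) 3593--3606.

\bibitem{Fenn+Rourke} R. Fenn, C. Rourke. Racks and links in codimension two. J. Knot Theory Ramifications 1 (1992) 343--406.

\bibitem{FRS} R. Fenn, C. Rourke, B. Sanderson. The rack space. Trans. Amer. Math. Soc. 359 (2007) 701--740.

\bibitem{Hatcher} A. Hatcher. Algebraic topology. Cambridge University Press, 2002.

\bibitem{Hirsch} M.W. Hirsch. Immersions of manifolds. Trans. Amer. Math. Soc. 93 (1959) 242--276.

\bibitem{Jablonowski} M. Jab{\l}onowski. Fundamental quandles do not determine the first Postnikov invariant of 2-knots. arXiv:2608.03818.

\bibitem{Joyce} D. Joyce. A classifying invariant of knots, the knot quandle. J. Pure Appl. Algebra 23 (1982) 37--65.

\bibitem{Kan} D.M. Kan. On homotopy theory and c.s.s. groups. Ann. of Math. 68 (1958) 38--53.

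\bibitem{Kan+Thurston} D.M. Kan, W.P. Thurston. Every connected space has the homology of a $K(\pi,1)$. Topology 15 (1976) 253--258.

\bibitem{Lashof+Shaneson} R.K. Lashof, J.L. Shaneson. Classification of knots in codimension two. Bull. Amer. Math. Soc. 75 (1969) 171--175.

\bibitem{Lawson+Szymik} T. Lawson, M. Szymik. The homotopy types of free racks and quandles. arXiv:2106.01299.

\bibitem{Levine} J. Levine. An algebraic classification of some knots of codimension two. Comment. Math. Helv. 45 (1970) 185--198.

\bibitem{Lurie} J. Lurie. Higher topos theory. Ann. of Math. Studies 170. Princeton University Press, 2009.

\bibitem{Mather} M. Mather. Pull-backs in homotopy theory. Canad. J. Math. 28 (1976) 225--263.

\bibitem{Matveev} S.V. Matveev. Distributive groupoids in knot theory. Mat. Sb. 119 (1982) 78--88.

\bibitem{Mazur} B. Mazur. Stable equivalence of differentiable manifolds. Bull. Amer. Math. Soc. 67 (1961) 377--384.

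\bibitem{Milnor} J. Milnor. Lectures on the $h$-cobordism theorem. Princeton University Press, 1965.

\bibitem{Mostovoy} J. Mostovoy. Racks as multiplicative graphs. Homology Homotopy Appl. 20 (2018) 239--257.

\bibitem{Neumann} B.H. Neumann. A note on algebraically closed groups. J. London Math. Soc. 27 (1952) 247--249.

\bibitem{Nosaka} T. Nosaka. Loop space models and integral homology of connected quandles. arXiv:2610.38066.

\bibitem{Scott} W.R. Scott. Algebraically closed groups. Proc. Amer. Math. Soc. 2 (1951) 118--121.

\bibitem{Szymik} M. Szymik. Quandle cohomology is a Quillen cohomology. Trans. Amer. Math. Soc. 371 (2019) 5823--5839. arXiv:1612.06315.

\bibitem{Trotter} H.F. Trotter. On S-equivalence of Seifert matrices. Invent. Math. 20 (1973) 173--207.

\bibitem{Whitehead} J.H.C. Whitehead. Combinatorial homotopy. I. Bull. Amer. Math. Soc. 55 (1949) 213--245.

\bibitem{Wiest} B. Wiest. Rack spaces and loop spaces. J. Knot Theory Ramifications 8 (1999) 99--114.

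\end{thebibliography}

\end{document}
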